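\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}_2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Herm}{Herm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dirichlet to Neumann for focusing NLS]{On the Dirichlet to Neumann Problem for the Focusing NLS Equation on the Half-Line with Time-Harmonic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing cubic NLS equation on the half-line with Dirichlet data that approach $\alpha e^{\ii\omega t}$. The known long-time analysis of this problem assumes that the Neumann value also approaches a single exponential. We prove that it does whenever $\omega\le-6\alpha^2$, for initial data of any size. The Neumann value converges to that of the outgoing plane wave, and the solution converges locally to this wave, although the wave is modulationally unstable. The threshold is exact: for $-6\alpha^2<\omega<\alpha^2$ no solution has a Neumann value of this form. The proof rests on an estimate of the Dirichlet to Neumann map that is uniform in time and needs neither decay nor smallness. The same estimate gives linear growth bounds for the mass under general bounded forcing, and it identifies the semiclassical Dirichlet to Neumann map for a class of non-analytic data.
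\end{abstract}

\maketitle
\pagestyle{myheadings}
\thispagestyle{plain}

\section{Introduction}

The unified transform of Fokas \cite{F} extends the inverse scattering method to initial-boundary value problems. For the cubic nonlinear Schr\"odinger equation (NLS) on the half-line it was worked out by Fokas, Its and Sung \cite{FIS}. It leads to a Riemann-Hilbert problem, from which long-time asymptotics can be extracted by steepest descent. Existence and uniqueness of solutions do not depend on integrability and have been settled by PDE techniques; see \cite{CB}, \cite{Hol}, \cite{BSZ}, \cite{ET}.

The Riemann-Hilbert problem involves both the Dirichlet and the Neumann value, although only one of them can be prescribed. On a finite time interval the other is characterised by the global relation \cite{BFS}, \cite{FIS}. For asymptotic purposes one has to know how it behaves as $t\to\infty$. Antonopoulou and Kamvissis \cite{AK1}, \cite{AK2} studied this question for decaying Dirichlet data, under a smallness assumption in the focusing case. Here we treat the focusing equation with data that are large and do not decay.

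We consider
\begin{equation}\label{nls}
\ii q_t+q_{xx}+2|q|^2q=0,\qquad x>0,\quad t>0,
\end{equation}
\begin{equation}\label{ic}
q(x,0)=q_0(x),\qquad q(0,t)=Q(t).
\end{equation}
We always assume that $q_0\in H^2(0,\infty)$, $Q\in C^2[0,\infty)$ and $q_0(0)=Q(0)$. By Carroll and Bu \cite{CB}, there is then a unique global solution $q\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$. Its Neumann value
$$P(t):=q_x(0,t)$$
is a continuous function.

The basic non-decaying datum is $Q(t)\sim\alpha e^{\ii\omega t}$, $\alpha>0$, which models a wavemaker. Boutet de Monvel, Kotlyarov and Shepelsky \cite{BKS} determined when \emph{some} solution that decays in $x$ has boundary values converging rapidly to a pair $(\alpha e^{\ii\omega t},ce^{\ii\omega t})$. This happens exactly when
\begin{equation}\label{adm}
\omega\ge\alpha^2,\ \ c=\pm\alpha\sqrt{\omega-\alpha^2},\qquad\text{or}\qquad \omega\le-6\alpha^2,\ \ c=\ii\alpha\sqrt{2\alpha^2-\omega}.
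\end{equation}
(Their frequency is called $2\omega$.) The second case corresponds to the outgoing plane wave
\begin{equation}\label{pw}
q_*(x,t)=\alpha e^{\ii(2\beta_*x+\omega t)},\qquad \beta_*=\tfrac12\sqrt{2\alpha^2-\omega}.
\end{equation}
For $\omega<-6\alpha^2$, Boutet de Monvel, Its and Kotlyarov \cite{BIK} found the long-time asymptotics in the quarter plane, assuming that $P$ has the form given by \eqref{adm}.

These results do not address the Dirichlet problem itself: given $q_0$ and $Q$, does $P$ behave in this way? There is numerical evidence that it does \cite{BKSZ}. Lenells and Fokas \cite{LF} computed the limit of $P$ perturbatively, assuming it to be periodic. Linear equations are treated in \cite{LF}, \cite{MMH}, and the defocusing analogue of \eqref{adm} is studied in \cite{Le}. The recent survey \cite{AK3} records the question as open, even in the simplest cases.

There are two obstacles. The wave \eqref{pw} is modulationally unstable, and the solution may contain solitons whose number and size are not known in advance. For large non-decaying data, the best bounds on Sobolev norms known to us are exponential in time \cite{ET}.

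\subsection{Main results and Strategy}
In Section 2 we prove an estimate for the Dirichlet to Neumann map that is uniform in time (Theorem \ref{thm:est}). It bounds the failure of $P$ to be the Neumann value of a plane wave by the failure of $Q$ to be its Dirichlet value. Two applications follow at once. If $Q$ and $Q'$ are bounded, the mass grows at most linearly. For a class of rapidly oscillating data, the semiclassical Dirichlet to Neumann map is given by an explicit local formula.

Section 3 contains our main result. Let $\omega\le-6\alpha^2$ and $Q-\alpha e^{\ii\omega t}\in H^1(0,\infty)$. Then for \emph{every} initial datum
$$\int_0^\infty\big|P(t)-\ii\alpha\sqrt{2\alpha^2-\omega}\,e^{\ii\omega t}\big|^2dt<\infty$$
(Theorem \ref{thm:L2}). If in addition $q_0\in W^{3,1}(0,\infty)$ and $Q'$ is bounded, then as $t\to\infty$
$$P(t)-\ii\alpha\sqrt{2\alpha^2-\omega}\,e^{\ii\omega t}\to0,\qquad \int_0^L|q(x,t)-q_*(x,t)|^2dx\to0\quad\text{for every }L>0$$
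(Theorems \ref{thm:pt} and \ref{thm:loc}). No smallness and no spectral assumption is made, and the endpoint $\omega=-6\alpha^2$ is included.

In Section 4 we show that for $-6\alpha^2<\omega<\alpha^2$ no solution has $P\sim ce^{\ii\omega t}$, however slow the convergence is allowed to be. Section 5 says what remains open.

The proof has the following steps.
\begin{enumerate}
\item We write the $t$-part of the Lax pair in the eigenbasis of the plane wave that fits $Q$ at time $t$. The Jost solution becomes a vector $\chi(k,t)$, holomorphic in a quadrant $\re k>-R$, $\im k>0$. The quantity to be estimated is a coefficient in its expansion at $k=\infty$.
\item The maximum principle bounds this coefficient by the growth of $|\chi|$ on the vertical side of the quadrant. Only upper bounds for $\log|\chi|$ are used, so the zeros that correspond to solitons need no attention.
\item On the vertical side the $t$-equation is damped. An explicit computation bounds the growth of $|\chi|$ by a fixed fraction, less than one, of the quantity being estimated. The threshold $-6\alpha^2$ enters here.
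\item We represent $P(t)$ by a contour integral in which the symmetry $k\mapsto-k$ cancels the leading term. This gives pointwise convergence.
\item We repeat steps (1) and (2) with $x$ in place of $t$ to obtain convergence of the solution.
\end{enumerate}

Several ingredients are borrowed. The eigenbasis in step (1) is the background eigenfunction of \cite{BIK}, \cite{BKS}, here with time-dependent parameters. Step (2) is a form of Carleman's formula. The use of trace formulas as inequalities is familiar from \cite{DK}, and a priori estimates based on the transmission coefficient at complex $k$ appear in \cite{KT}, \cite{KVZ}. The symmetry in step (4) is the standard device for analysing the global relation \cite{BFS}. Step (5) is close in spirit to the nonlinear Plancherel argument of \cite{SWG}.

\section{General estimates}

We write $k=k_1+\ii k_2$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. The Euclidean norm on $\C^2$ is $|\cdot|$, the corresponding matrix norm is $\|\cdot\|$, and $\Herm W=\frac12(W+W^*)$. The letter $C$ denotes positive constants that may change from line to line.

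\begin{theorem}\label{thm:est}
Let $R,T>0$ and let $\beta$ be a real Lipschitz function on $[0,T]$ such that
\begin{equation}\label{cond}
\beta\ge2R,\qquad |Q|^2\le2R(\beta-R).
\end{equation}
Set
$$\delta=P-2\ii\beta Q,\qquad f=Q'-\ii(2|Q|^2-4\beta^2)Q,\qquad \tau=|f|+|\beta'|.$$
Then
\begin{equation}\label{est}
\int_0^T|\delta|^2dt\le C_0+\frac{C}{R^2}\int_0^T\tau^2dt.
\end{equation}
Here $C$ is an absolute constant. The constant $C_0$ depends only on $q_0$, $R$ and $\beta(0)$, and it vanishes if $q_0=0$.
\end{theorem}

\begin{remark}
Both $\delta$ and $\tau$ vanish for the plane wave \eqref{pw} with $\beta=\beta_*$. For $R=\beta_*/2$, condition \eqref{cond} reads $2\alpha^2\le\beta_*^2$, which is $\omega\le-6\alpha^2$.
\end{remark}

We need some standard facts about the Lax pair of Zakharov and Shabat \cite{ZS}. They are proved in the Appendix for the class of solutions used here.

\begin{prop}\label{prop:jost}
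For $k_2>0$ the problem
\begin{equation}\label{xeq}
b_x=-2\ii kb+qa,\qquad a_x=-\bar qb,\qquad (b,a)\to(0,1)\ \text{ as }x\to\infty,
\end{equation}
has a unique solution. It is holomorphic in $k$ and has the following properties.

\noindent{\rm(a)} $0<|a|^2+|b|^2\le1$.

\noindent{\rm(b)} The vector $\psi(k,t)=e^{2\ii k^2t}(b,a)^\top|_{x=0}$ satisfies $\psi_t=V\psi$, where
$$V=\begin{pmatrix}-2\ii k^2+\ii|Q|^2&2kQ+\ii P\\-2k\bar Q+\ii\bar P&2\ii k^2-\ii|Q|^2\end{pmatrix}.$$

\noindent{\rm(c)} As $k\to\infty$ with $k_2\ge1$, uniformly in $x$ and for bounded $t$,
$$a=1+O(|k|^{-1}),\qquad \frac ba=\frac{q}{2\ii k}+\frac{q_x}{4k^2}+O(|k|^{-2}k_2^{-1/2}),$$
$$\log a|_{x=0}=\frac1{2\ii k}\int_0^\infty|q|^2dx+\frac1{4k^2}\int_0^\infty\bar qq_x\,dx+O(|k|^{-2}k_2^{-1}).$$

\noindent{\rm(d)} If $q_0\in W^{3,1}(0,\infty)$, then at $t=0$ the functions $a,b$ are continuous for $k_2\ge0$. The first two expansions in {\rm(c)} then hold for $k_2\ge0$, with error $O(|k|^{-3})$ in the second.
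\end{prop}

We also use the classical Poisson inequality (see \cite{Gar}). Let $u$ be subharmonic and bounded above in the upper half-plane. Suppose that its upper limit at all but finitely many real points $s$ is at most $g(s)$, where $g\in L^1(\R)$. Then
\begin{equation}\label{poisson}
u(\zeta)\le\frac1\pi\int_\R\frac{\im\zeta}{|\zeta-s|^2}\,g(s)\,ds,\qquad\text{and so}\qquad \limsup_{r\to\infty}\,r\,u(\ii r)\le\frac1\pi\int_\R g\,ds.
\end{equation}

\subsection{The Lax pair in the frame of a plane wave}
Let $R$ and $\beta$ be as in Theorem \ref{thm:est}, and put
$$\rho=\beta-R,\qquad p=k+\beta,\qquad \varpi=2|Q|^2-4\beta^2,$$
$$X=(p^2+|Q|^2)^{1/2},\qquad\Omega=2(k-\beta)X.$$
The root is cut along the segment $[-\ii|Q|,\ii|Q|]$ of the $p$-plane, with $X\sim p$ at infinity. Off the cut, $\re(p/X)>0$. By \eqref{cond},
\begin{equation}\label{rho}
\rho\ge R,\qquad |Q|^2\le2R\rho\le2\rho^2.
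\end{equation}
Substituting $P=2\ii\beta Q+\delta$ in $V$ gives
$$V=2(k-\beta)U_0+\frac{\ii\varpi}2\sigma_3+\ii\Delta,\qquad U_0=\begin{pmatrix}-\ii p&Q\\-\bar Q&\ii p\end{pmatrix},\quad \Delta=\begin{pmatrix}0&\delta\\\bar\delta&0\end{pmatrix}.$$
Define
$$E=\nu\begin{pmatrix}1&\mu\\\tilde\mu&1\end{pmatrix},\qquad \mu=\frac{-\ii Q}{X+p},\quad\tilde\mu=\frac{-\ii\bar Q}{X+p},\quad\nu=\Big(\frac{X+p}{2X}\Big)^{1/2}.$$
Then $\det E=1$ and $E^{-1}U_0E=-\ii X\sigma_3$. For real $k$ off the cut, $E$ is unitary.

Replacing $Q$ by $e^{\ii\vartheta}Q$ conjugates $E$ by $e^{\ii\vartheta\sigma_3/2}$. Since $Q'=\ii\varpi Q+f$, it follows that for almost every $t$
$$E_t=\frac{\ii\varpi}2[\sigma_3,E]+\dot E,$$
where the dot denotes the derivative with respect to $(Q,\beta)$ in the direction $(f,\beta')$. Therefore $E^{-1}\psi$ satisfies a linear equation with matrix
\begin{equation}\label{W}
W:=E^{-1}VE-E^{-1}E_t=-\ii\Big(\Omega-\frac\varpi2\Big)\sigma_3+\ii E^{-1}\Delta E-E^{-1}\dot E.
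\end{equation}
Each of the three terms on the right is traceless, holomorphic off the cut, and skew-Hermitian for real $k$.

For $\re p\ge\rho/2$, \eqref{rho} shows that $|X|$ and $|X+p|$ are comparable to $|p|$. We have $\dot X=(p\beta'+\re(\bar Qf))/X$ and $\dot\mu=-(\ii f+\mu(\dot X+\beta'))/(X+p)$, with a similar formula for $\tilde\mu$. Since $\nu^{-2}=1-\mu\tilde\mu$, this gives, with an absolute constant,
\begin{equation}\label{Edot}
\|E^{-1}\dot E\|\le C\tau/|p|,\qquad \re p\ge\rho/2.
\end{equation}
As $k\to\infty$ in any direction, we have $\Omega=2k^2+\varpi/2+O(|k|^{-1})$, $\nu=1+O(|k|^{-2})$ and $\mu,\tilde\mu=O(|k|^{-1})$. Hence
\begin{equation}\label{Wlarge}
\begin{gathered}
W_{22}=-W_{11}=2\ii k^2+O\Big(\frac{1+|\delta|+\tau}{|k|}\Big),\\
|W_{12}-\ii\delta|+|W_{21}-\ii\bar\delta|=O\Big(\frac{|\delta|}{|k|^2}+\frac\tau{|k|}\Big),
\end{gathered}
\end{equation}
with constants that depend only on bounds for $Q$ and $\beta$.

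Let
$$\D=\{k_1>-R,\ k_2>0\},\qquad\Gamma=\{-R+\ii y:\ y>0\}.$$
The cut lies to the left of $\overline\D$. For real numbers $\theta_1,\theta_2$, define
\begin{equation}\label{chi}
\chi(k,t)=\exp\Big(-\int_0^tW_{22}\,ds-\frac{\ii\theta_1}{k+2R}-\frac{\ii\theta_2}{(k+2R)^2}\Big)E^{-1}\psi(k,t).
\end{equation}
This vector satisfies $\chi_t=(W-W_{22}I)\chi$, that is,
\begin{equation}\label{sys}
\partial_t\chi_1=-2W_{22}\chi_1+W_{12}\chi_2,\qquad\partial_t\chi_2=W_{21}\chi_1.
\end{equation}

\begin{prop}\label{prop:chi}
For each $t\in[0,T]$, $\chi(\cdot,t)$ is holomorphic and bounded in $\D$ and continuous up to $\Gamma$. The upper limit of $|\chi|$ at each real point $k>-R$ is at most $1$. One can choose $\theta_1,\theta_2$, depending only on $q_0,R,\beta(0)$, so that
\begin{equation}\label{chiasy}
\chi_1=\frac{\delta(t)}{4k^2}+O(|k|^{-5/2}),\qquad \chi_2=1+\frac{\ii}{4k^2}\int_0^t|\delta|^2ds+O(|k|^{-5/2})
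\end{equation}
as $k\to\infty$ in any sector $\eps\le\arg k\le\pi-\eps$. If $q_0=0$, then $\chi(k,0)=(0,1)^\top$.
\end{prop}

\begin{proof}
On $\overline\D$, both $E^{-1}$ and $W_{22}-2\ii k^2$ are bounded. On the real axis $E$ is unitary and $W_{22}$ is imaginary. The first two assertions therefore follow from Proposition \ref{prop:jost}(a).

Put $m=b/a$ at $x=0$. Since $\mu=\frac Q{2\ii k}+\frac{2\ii\beta Q}{4k^2}+O(|k|^{-3})$, Proposition \ref{prop:jost}(c) gives, in the sector and uniformly on $[0,T]$,
\begin{equation}\label{ratio}
\frac{\chi_1}{\chi_2}=\frac{m-\mu}{1-\tilde\mu m}=\frac{\delta(t)}{4k^2}+O(|k|^{-5/2}).
\end{equation}
By \eqref{sys} and \eqref{Wlarge}, $\partial_t\log\chi_2=\ii|\delta|^2/(4k^2)+O(|k|^{-5/2})$.

It remains to treat $t=0$, where $(E^{-1}\psi)_2=\nu a(1-\tilde\mu m)$. In the expansion of the logarithm of this product, the coefficient of $k^{-1}$ is imaginary. We have $\re\int_0^\infty\bar qq_x\,dx=-|Q|^2/2$. So the coefficients of $k^{-2}$ in $\log\nu$, $\log a$ and $\log(1-\tilde\mu m)$ have real parts $-|Q|^2/8$, $-|Q|^2/8$ and $|Q|^2/4$, whose sum is zero. Thus real $\theta_1,\theta_2$ can be chosen so that $\chi_2(k,0)=1+O(|k|^{-3})$. If $q_0=0$, then $E=I$ at $t=0$ and $\theta_1=\theta_2=0$.
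\end{proof}

\subsection{The growth of $\chi$ on the vertical side}
A traceless Hermitian $2\times2$ matrix $H$ has eigenvalues $\pm\|H\|$. Put
$$\Psi(H)=\|H\|-H_{22}\ge0.$$
From \eqref{sys} we obtain
\begin{equation}\label{growth}
\partial_t\log|\chi|\le\Psi(\Herm W).
\end{equation}
The function $\Psi$ is subadditive and positively homogeneous, and $\Psi(-\sigma_3)=0$. For $A>0$ and $G$ traceless Hermitian, the matrix $H=-A\sigma_3+G$ satisfies
\begin{align}
\Psi(H)&\le\|G\|^2/(2A),\label{P1}\\
\Psi(H)&\le2\|G\|,\label{P2}\\
\Psi(H)&\le|G_{12}|^2/A\qquad\text{if }\|G\|\le A/2.\label{P3}
\end{align}
Indeed, \eqref{P1} follows from $2A\|H\|\le A^2+\|H\|^2=2AH_{22}+\|G\|^2$. Inequality \eqref{P2} follows from subadditivity. For \eqref{P3}, use $\|H\|^2=H_{22}^2+|G_{12}|^2$ and $H_{22}\ge A/2$.

The next proposition is the heart of the proof. What matters is that the constant in front of $|\delta|^2$ is smaller than $\pi/4$.

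\begin{prop}\label{prop:key}
With an absolute constant $C$, for almost every $t$,
\begin{equation}\label{key}
\int_0^\infty\Psi\big(\Herm W(-R+\ii y,t)\big)\,2y\,dy\le\Big(\frac\pi4-\frac1{48}\Big)|\delta|^2+\frac{C\tau^2}{R^2}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{W}, $\Herm W=-A\sigma_3+G+F$, where
$$A=-\im\Omega,\qquad G=\Herm(\ii E^{-1}\Delta E),\qquad F=-\Herm(E^{-1}\dot E).$$
On $\Gamma$ we have $p=\rho+\ii y$ and $k-\beta=-(\rho+2R)+\ii y$. We first show that
\begin{equation}\label{Alow}
A\ge\frac{Ry^3}{2|p|^2},
\end{equation}
and that for every value of $\delta\in\C$
\begin{equation}\label{Gint}
\int_0^\infty\Psi(-A\sigma_3+G)\,2y\,dy\le\Big(\frac\pi4-\frac1{24}\Big)|\delta|^2.
\end{equation}
If $Q=0$, then $A=4Ry$ and $G=0$, so both claims hold. Let $h=|Q|>0$. Conjugation by a diagonal unitary matrix does not change $\Psi$ or $|\delta|$, so we may assume $Q=h$.

Write $p=h\sinh(u+\ii v)$ with $u>0$ and $0<v<\pi/2$. Then $X=h\cosh(u+\ii v)$, $\rho=h\sinh u\cos v$ and $y=h\cosh u\sin v$. Eliminating $u$, we find
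$$y^2=h^2\sin^2v+\rho^2\tan^2v,\qquad |X|^2=h^2\cos^2v+\rho^2\sec^2v,$$
$$\im X=\rho\tan v,\qquad y\re X=(h^2\cos^2v+\rho^2)\tan v.$$
So $v\in(0,\pi/2)$ parametrises $\Gamma$, and $2y\,dy=2|X|^2\tan v\,dv$. Moreover,
\begin{equation}\label{Aform}
A=2\big((\rho+2R)\im X-y\re X\big)=2\,(2R\rho-h^2\cos^2v)\tan v.
\end{equation}
By \eqref{rho},
$$A\ge4R\rho\sin^2v\tan v\ge A_1:=2h^2\sin^2v\tan v.$$
Also $y^2\le3\rho^2\tan^2v$. Hence $\rho\tan v\ge y/\sqrt3$ and $\sin^2v\ge y^2/(3|p|^2)$, which proves \eqref{Alow}.

Next, $E=\exp(-\ii\phi\sigma_1/2)$ with $\cos\phi=p/X$ and $\sin\phi=h/X$. Thus $E$ commutes with $\sigma_1$, and $E^{-1}\sigma_2E=\sigma_2\cos\phi-\sigma_3\sin\phi$. Put $d=\im\delta$, so that $\Delta=(\re\delta)\sigma_1-d\sigma_2$. The real part of $\delta$ drops out of $G$, and
$$G=d\Big(\sigma_2\im\frac pX-\sigma_3\im\frac hX\Big)=\frac{d\,h\sin v}{|X|^2}\big(h\cos v\,\sigma_2+\rho\sec v\,\sigma_3\big).$$
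In particular $\|G\|=|d|h\sin v/|X|$, and we obtain the identity
\begin{equation}\label{ident}
\frac{\|G\|^2}{2A_1}\,2y\,dy=\frac{d^2}2\,dv.
\end{equation}
Since $\Psi(-A\sigma_3+G)\le\Psi(-A_1\sigma_3+G)$, \eqref{P1} and \eqref{ident} bound the integral in \eqref{Gint} by $\pi d^2/4$.

To improve this, note that $\rho\sec v\le|X|\le\sqrt3\rho\sec v$. With $z=|d|/(2h\rho)$, it follows that
$$\frac z{\sqrt3}\cot^2v\le\frac{\|G\|}{A_1}\le z\cot^2v,\qquad |G_{12}|\le\sqrt2\,\|G\|\cos^2v.$$
If $z\ge14$, then $\|G\|\ge8A_1$ for $v\le\pi/4$, and we use \eqref{P2} there. If $z\le14$, then $\|G\|\le A_1/2$ for $\tan^2v\ge28$, and we use \eqref{P3} there. In both cases
$$\Psi(-A_1\sigma_3+G)\le\|G\|^2/(4A_1)$$
on a $v$-interval of length at least $1/6$. This is half of the bound \eqref{P1}. By \eqref{ident} we save at least $d^2/24$, and \eqref{Gint} follows.

We turn to $F$, which vanishes at $y=0$. Use \eqref{Edot} directly for $y\ge\rho$, and combine it with Cauchy's estimate for $y\le\rho$. This gives $\|F\|\le C\tau y/|p|^2$. By \eqref{Alow},
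$$\int_0^\infty\frac{\|F\|^2}{2A}\,2y\,dy\le\frac{C\tau^2}R\int_0^\infty\frac{dy}{\rho^2+y^2}\le\frac{C\tau^2}{R^2}.$$
Finally, for $0<\eps<1$, subadditivity and \eqref{P1} give
$$\Psi(\Herm W)\le(1-\eps)\Psi\Big(-A\sigma_3+\frac G{1-\eps}\Big)+\frac{\|F\|^2}{2\eps A}.$$
Apply \eqref{Gint} with $\delta/(1-\eps)$ in place of $\delta$, and take for $\eps$ a small absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
The map $\zeta=(k+R)^2$ takes $\D$ onto the upper half-plane, and the point $-R+\ii y$ of $\Gamma$ to $-y^2$. The function $\log|\chi(\cdot,T)|$ is subharmonic and bounded above. Its upper limits on the positive $\zeta$-axis are at most $0$. By \eqref{growth}, its value at $\zeta=-y^2$ is at most
$$g_T(y)=\log^+|\chi(-R+\ii y,0)|+\int_0^T\Psi\big(\Herm W(-R+\ii y,t)\big)dt.$$
The first term is bounded, and it is $O(y^{-5/2})$ by \eqref{chiasy}. So Proposition \ref{prop:key} gives
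\begin{equation}\label{gT}
\int_0^\infty g_T\,2y\,dy\le C_1+\Big(\frac\pi4-\frac1{48}\Big)\int_0^T|\delta|^2dt+\frac C{R^2}\int_0^T\tau^2dt.
\end{equation}
Here $C_1$ depends only on $q_0,R,\beta(0)$, and $C_1=0$ if $q_0=0$.

On the other hand, at $\zeta=\ii r$ the expansion \eqref{chiasy} yields
$$\lim_{r\to\infty}r\log|\chi(k,T)|=\frac14\int_0^T|\delta|^2dt.$$
By \eqref{poisson}, the left side of \eqref{gT} is therefore at least $\frac\pi4\int_0^T|\delta|^2dt$. This integral is finite, since $\delta$ is continuous. Subtracting, we obtain \eqref{est}.
\end{proof}

\subsection{Two consequences}
The first removes the smallness assumption from the focusing Neumann estimate of \cite[Theorem 2.1]{AK1}, with a slightly different right side. It also replaces exponential growth bounds by polynomial ones.

\begin{cor}\label{cor:bdd}
Let $M>0$ and $|Q|\le M$ on $[0,\infty)$. Then for all $T>0$
$$\int_0^T|P|^2dt\le C_0(q_0,M)+C\int_0^T\big(M^2|Q|^2+M^{-2}|Q'|^2\big)dt,$$
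where $C$ is absolute. If $Q'$ is also bounded, then as $T\to\infty$
$$\|q(\cdot,T)\|_{L^2}^2=O(T),\qquad\|q_x(\cdot,T)\|_{L^2}=O(T^{3/2}).$$
\end{cor}

\begin{proof}
Take $R=M/\sqrt2$ and $\beta=2R$ in Theorem \ref{thm:est}. The growth bounds then follow from the usual identities
\begin{equation}\label{mass}
\frac d{dt}\|q\|_{L^2}^2=2\im(P\bar Q),\qquad \frac d{dt}\big(\|q_x\|_{L^2}^2-\|q\|_{L^4}^4\big)=-2\re(P\bar Q'),
\end{equation}
and the inequality $\|q\|_{L^4}^4\le2\|q\|_{L^2}^3\|q_x\|_{L^2}$.
\end{proof}

The second concerns the semiclassical limit. For the defocusing equation, Miller and Qin \cite{MQ} proposed an explicit approximate Dirichlet to Neumann map, and constructed solutions whose data are close to the prescribed ones. We obtain the focusing counterpart of their formula for the solution of the exact Dirichlet problem, with no analyticity assumption.

\begin{cor}\label{cor:semi}
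Let $M>0$, and let $\mathcal A,S\in C^2[0,T]$ be real, with $\mathcal A(0)=0$, $|\mathcal A|\le M$ and $S'\le-8M^2$. Let $q^\eps$ solve
$$\ii\eps q^\eps_t+\eps^2q^\eps_{xx}+2|q^\eps|^2q^\eps=0,\qquad q^\eps(x,0)=0,\qquad q^\eps(0,t)=\mathcal A(t)e^{\ii S(t)/\eps}.$$
Put $B=(2\mathcal A^2-S')^{1/2}$. Then, with an absolute constant $C$,
$$\big\|\eps q^\eps_x(0,\cdot)-\ii Bq^\eps(0,\cdot)\big\|_{L^2(0,T)}\le\frac{C\eps}M\big(\|\mathcal A'\|_{L^2(0,T)}+\|B'\|_{L^2(0,T)}\big).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:est} on $[0,T/\eps]$ to $q(x,t)=q^\eps(\eps x,\eps t)$, with $R=M/\sqrt2$ and $\beta(t)=B(\eps t)/2$. Condition \eqref{cond} holds, $C_0=0$, and $|f(t)|=\eps|\mathcal A'(\eps t)|$.
\end{proof}

\section{The range $\omega\le-6\alpha^2$}

Throughout this section
\begin{equation}\label{hyp}
\alpha\ge0,\qquad\omega<0,\qquad\omega\le-6\alpha^2,\qquad g:=Q-\alpha e^{\ii\omega t}\in H^1(0,\infty),
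\end{equation}
and $\beta_*$, $q_*$ are given by \eqref{pw}. The case $\alpha=0$ of decaying data is allowed. Constants may now depend on the data, but not on $t$ or $k$.

\begin{theorem}\label{thm:L2}
Assume \eqref{hyp}. For every initial datum,
$$\int_0^\infty\big|P(t)-2\ii\beta_*\alpha e^{\ii\omega t}\big|^2dt<\infty.$$
In particular $\|q(\cdot,t)\|_{L^2}^2=4\beta_*\alpha^2t+O(t^{1/2})$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Take
\begin{equation}\label{choice}
R=\beta_*/2,\qquad\beta(t)=R+\max\{R,\ |Q(t)|^2/(2R)\}.
\end{equation}
Then \eqref{cond} holds for all $t$. The function $g$ is bounded and tends to zero. Since $\alpha^2\le2R^2$ and $\omega=2\alpha^2-4\beta_*^2$, we have
$$|\beta-\beta_*|\le C|g|,\qquad\tau\le C(|g|+|g'|).$$
Theorem \ref{thm:est} now gives $\delta\in L^2(0,\infty)$. Moreover,
\begin{equation}\label{Pdelta}
P-2\ii\beta_*\alpha e^{\ii\omega t}=\delta+O(|g|).
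\end{equation}
This proves the first claim, and the second follows from \eqref{mass}.
\end{proof}

Thus the mass bound in Corollary \ref{cor:bdd} is optimal.

For the rest of the section we keep the choice \eqref{choice}, and we also assume that
\begin{equation}\label{hyp2}
q_0\in W^{3,1}(0,\infty),\qquad Q'\in L^\infty(0,\infty).
\end{equation}
Then $\tau$ is bounded, and $\gamma:=|\delta|+\tau$ belongs to $L^2(0,\infty)$.

Let $K>R$ be large. For $|k|>K/2$ the matrix $W$ is holomorphic, also in the lower half-plane. Let $\T(k,t)$ be the fundamental matrix of \eqref{sys} with $\T(k,0)=I$. For $k_2\ge0$ and $|k|\ge K$, Proposition \ref{prop:jost}(d) shows that $|\chi_2(k,0)|$ lies between $1/2$ and $2$. As in \eqref{ratio}, it also shows that
\begin{equation}\label{w0}
w_0(k):=\frac{\chi_1(k,0)}{\chi_2(k,0)}=\frac{\delta(0)}{4k^2}+O(|k|^{-3}).
\end{equation}
Introduce the sectors
$$\Sigma_+=\{|k|\ge K,\ 0\le\arg k\le\tfrac{3\pi}4\},\qquad\Sigma_-=\{|k|\ge K,\ -\tfrac\pi4\le\arg k\le0\},$$
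and their union $\Sigma$. For $|k|\ge K$ define
$$\xi(k,t)=\begin{cases}\T(k,t)\,(w_0(k),1)^\top=\chi(k,t)/\chi_2(k,0),&k_2>0,\\[2pt]
\T(k,t)\,(\delta(0)/(4k^2),1)^\top,&k_2<0.\end{cases}$$
This function is holomorphic off the real axis and has continuous boundary values from both sides. Its jump across $[K,\infty)$ is
\begin{equation}\label{jump}
J(k,t)=\Big(w_0(k)-\frac{\delta(0)}{4k^2}\Big)\,(\T_{11},\T_{21})^\top.
\end{equation}

\begin{prop}\label{prop:xi}
There is $\Lambda_0$ such that the following holds for all sufficiently large $K$.

\noindent{\rm(a)} If $|k|\ge K$ and $\Lambda:=-4k_1k_2\ge\Lambda_0$, then
$$|\xi_2-1|\le\frac C\Lambda,\qquad|\xi_1|\le\frac C\Lambda e^{-\Lambda t}+C\int_0^te^{-\Lambda(t-s)}\gamma(s)\,ds.$$
In particular $|\xi_1|\le C\Lambda^{-1/2}$, and $\xi_1\to0$ as $t\to\infty$.

\noindent{\rm(b)} $\|\T\|\le C$ on $\Sigma_-$. For non-real $k\in\Sigma_-$, the first row of $\T(k,t)$ tends to zero as $t\to\infty$.

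\noindent{\rm(c)} $|\xi|\le C$ on $\Sigma$. For non-real $k\in\Sigma$, $\xi_1(k,t)\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
(a) By \eqref{Wlarge}, $\re W_{22}\ge\Lambda-C(1+\gamma)/|k|$ and $|W_{12}|+|W_{21}|\le C\gamma$. Since $\int_s^t\gamma\le C(t-s)^{1/2}$, we get
\begin{equation}\label{damp}
\Big|\exp\Big(-2\int_s^tW_{22}\Big)\Big|\le Ce^{-\Lambda(t-s)},\qquad s\le t.
\end{equation}
Also $|\xi_1(k,0)|\le C|k|^{-2}\le C/\Lambda$. Let $S=\sup_{[0,T]}|\xi_2|$. Variation of constants in the first equation of \eqref{sys} gives the stated bound for $\xi_1$ on $[0,T]$, with an extra factor $S$ in the integral term. By Young's inequality, $\|\xi_1\|_{L^2(0,T)}\le C(1+S)/\Lambda$. The second equation of \eqref{sys} then gives $|\xi_2-1|\le C(1+S)/\Lambda$. For large $\Lambda_0$ this forces $S\le2$, for every $T$.

(b) The function $\Omega-2k^2-\varpi/2$ is $O(|k|^{-1})$ and real on the real axis. The matrix $\ii(E^{-1}\Delta E-\Delta)-E^{-1}\dot E$ is $O(\gamma/|k|)$ and skew-Hermitian there. Cauchy's estimate therefore shows that on $\Sigma_-$
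$$\Herm W=-A\sigma_3+G',\qquad A\ge|k||k_2|,\qquad\|G'\|\le C\gamma|k_2|/|k|^2.$$
By \eqref{P1}, $\Psi(\Herm W)\le C\gamma^2$. Inequality \eqref{growth} holds for every nonzero solution of \eqref{sys}, so $\|\T\|\le C$. For fixed non-real $k\in\Sigma_-$ we have $\re W_{22}\ge|k||k_2|-C\gamma$. Hence \eqref{damp} holds with $|k||k_2|$ in place of $\Lambda$ and a constant depending on $k$. Variation of constants shows that the first component of every solution tends to zero.

(c) On $\Sigma_-$ this follows from (b). If $k\in\Sigma_+$ and $k_1\le-R/2$, then $\Lambda\ge RK$, so (a) applies when $K$ is large.

In $\D$ we use the first inequality of \eqref{poisson}. As $\delta,\tau\in L^2(0,\infty)$, the integrals \eqref{gT} are bounded independently of $T$. Also $|(k+R)^2+y^2|\ge(k_1+R)^2$. Thus
$$\log|\chi(k,t)|\le C(k_1+R)^{-2},\qquad k\in\D,\quad t\ge0.$$
This bounds $\xi$ on the rest of $\Sigma_+$. By (a), $\chi_1\to0$ on the open set $\{-R<k_1<-R/2,\ k_2>K\}$. By Vitali's theorem, $\chi_1\to0$ throughout $\D$.
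\end{proof}

We fix such a $K$, with $K^2\ge\Lambda_0$, and put $\ee=(0,1)^\top$. For fixed $t$, $\xi\to\ee$ along each non-real ray in $\Sigma$. This follows from \eqref{chiasy} above the real axis and from Proposition \ref{prop:xi}(a) below it. Since $\xi$ is bounded, large arcs do not contribute to Cauchy's formula. For $\kappa$ in the interior of $\Sigma_+$ we obtain
\begin{equation}\label{cauchy}
2\pi\ii\,(\xi(\kappa,t)-\ee)=\int_{\partial\Sigma}\frac{\xi(k,t)-\ee}{k-\kappa}\,dk+\int_K^\infty\frac{J(k,t)}{k-\kappa}\,dk,
\end{equation}
where $\Sigma$ lies to the left of $\partial\Sigma$. Because $-\kappa\notin\Sigma$, the same integrals vanish with $k+\kappa$ in the denominator. So the kernel $1/(k-\kappa)$ may be replaced by $2k/(k^2-\kappa^2)$.

\begin{theorem}\label{thm:pt}
Assume \eqref{hyp} and \eqref{hyp2}. Then
$$\lim_{t\to\infty}\big(P(t)-2\ii\beta_*\alpha e^{\ii\omega t}\big)=0.$$
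\end{theorem}

\begin{proof}
Let $\ell$ be the ray $\arg k=-\pi/4$, $|k|\ge K$, oriented outwards. The boundary of $\Sigma$ consists of $\ell$, $-\ell$ and a half circle $\mathcal C$. For $k\in\ell$ put
$$d(k,t)=\xi_1(k,t)-\xi_1(-k,t).$$
We claim that
\begin{equation}\label{diff}
|d(k,t)|\le C|k|^{-3}.
\end{equation}
At both points $\pm k$ we have $\Lambda=2|k|^2$. So $|\xi_1|\le C|k|^{-1}$ and $|\xi_2-1|\le C|k|^{-2}$ there. By \eqref{sys}, $d_t=-2W_{22}(k)d+\mathcal E$, where
$$\mathcal E=2\big(W_{22}(-k)-W_{22}(k)\big)\xi_1(-k)+W_{12}(k)\xi_2(k)-W_{12}(-k)\xi_2(-k).$$
By \eqref{Wlarge}, the terms $2\ii k^2$ and $\ii\delta$ cancel. Since $\tau$ is bounded, $|\mathcal E|\le C(\gamma|k|^{-2}+|k|^{-1})$. Moreover $d(k,0)=O(|k|^{-3})$ by \eqref{w0}. Now \eqref{diff} follows from \eqref{damp} and the Cauchy-Schwarz inequality.

Take the first component of \eqref{cauchy}, with the kernel $2k/(k^2-\kappa^2)$ and $\kappa=re^{\ii\pi/4}$. Multiply by $\kappa^2$ and let $r\to\infty$. On $\ell$ and on the real axis, $|\kappa^2/(k^2-\kappa^2)|\le1$. Also $\kappa^2\xi_1(\kappa,t)\to\delta(t)/4$ by \eqref{chiasy}. Dominated convergence gives
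\begin{equation}\label{rep}
-\frac{\pi\ii}4\,\delta(t)=\int_\ell d(k,t)\,k\,dk+\int_{\mathcal C}\xi_1(k,t)\,k\,dk+\int_K^\infty\T_{11}(k,t)\varphi(k)\,dk.
\end{equation}
Here $\varphi=k\,(w_0-\delta(0)/(4k^2))$ belongs to $L^1(K,\infty)$.

As $t\to\infty$, the first two integrals tend to zero by \eqref{diff}, Proposition \ref{prop:xi}(c) and dominated convergence. For the third, suppose first that $\varphi$ is the indicator function of a bounded interval. We deform this interval into $\Sigma_-$, keeping its ends fixed, and Proposition \ref{prop:xi}(b) shows that the integral tends to zero. Step functions are dense in $L^1$ and $|\T_{11}|\le C$, so the same holds for every $\varphi\in L^1$. Hence $\delta(t)\to0$, and \eqref{Pdelta} completes the proof.
\end{proof}

We now pass from the boundary values to the solution.

\begin{theorem}\label{thm:loc}
Assume \eqref{hyp} and \eqref{hyp2}. Then for every $L>0$
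$$\lim_{t\to\infty}\int_0^L|q(x,t)-q_*(x,t)|^2dx=0.$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:pt}, $\gamma$ is bounded. So Proposition \ref{prop:xi}(a) gives $|\xi-\ee|\le C/\Lambda$ for $\Lambda\ge\Lambda_0$. We claim that
\begin{equation}\label{half}
|\xi(\kappa,t)-\ee|\le C/|\kappa|,\qquad\im\kappa\ge2K.
\end{equation}
If $\arg\kappa\ge2\pi/3$, this holds because $\Lambda\ge4K|\kappa|$. Otherwise we use \eqref{cauchy}. The distance from $\kappa$ to $\partial\Sigma$ is comparable to $|\kappa|$, and $|\xi-\ee|\le C|k|^{-2}$ on $\partial\Sigma$. So the first integral is $O(|\kappa|^{-1})$. The same is true of the second, since $|J|\le Ck^{-3}$ and $|k-\kappa|\ge2K$.

Choose $K_1\ge\max\{2K,1\}$ so that $|\xi_2|\ge1/2$ on $\Pi=\{k_2\ge K_1\}$ for all $t$. Then $w=\xi_1/\xi_2$ is holomorphic on $\Pi$. By \eqref{half}, Proposition \ref{prop:xi} and dominated convergence,
$$\epsilon(t):=\int_\R|w(k_1+\ii K_1,t)|^2dk_1\to0\qquad\text{as }t\to\infty.$$

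Now fix $t$, and put
$$z(x)=e^{-2\ii\beta x}q(x,t)-Q(t),\qquad Z=\begin{pmatrix}0&z\\-\bar z&0\end{pmatrix},\qquad Y=-\ii X\sigma_3+E^{-1}ZE.$$
By \eqref{xeq}, the vector $\mathbf v=E^{-1}(e^{-2\ii\beta x}b,a)^\top$ satisfies $\mathbf v_x=(Y-\ii pI)\mathbf v$. Hence
$$\eta(x,k)=\exp\Big(\ii px-\int_0^xY_{22}\,dx'\Big)\frac{\mathbf v(x,k)}{\mathbf v_2(0,k)}$$
solves $\eta_x=(Y-Y_{22}I)\eta$ with $\eta(0,k)=(w,1)^\top$. For fixed $x$ and $t$ it is holomorphic and bounded on $\Pi$. Indeed, $Y_{22}-\ii p$ is bounded, and $|\mathbf v_2(0,k)|$ is bounded below because $|\xi_2|\ge1/2$.

By Proposition \ref{prop:jost}(c), $\eta_1/\eta_2=z/(2\ii k)+O(|k|^{-2})$ as $k\to\infty$ in $\Pi$, with a constant depending on $t$. Since $Y_{21}=-\bar z+O(|k|^{-2})$, we obtain
\begin{equation}\label{etaasy}
\lim_{r\to\infty}r\log|\eta_2(x,\ii r)|=\frac12\int_0^x|z|^2dx'.
\end{equation}
On the line $k_2=K_1$ put
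$$n=|\eta_1|^2/|\eta|^2,\qquad N(x)=\int_\R n\,dk_1.$$
The same expansion shows that $N$ is a bounded function of $x$.

The matrix $Z$ is skew-Hermitian and $E=I+O(|k|^{-1})$. So on this line $\Herm Y=(\im X)\sigma_3+O(|z|/|k|)$, where $\im X$ is bounded. Consequently
$$\partial_x\log|\eta|\le Cn+C|z|\sqrt n/|k|,$$
with $C$ independent of $t$. Since $\log|\eta_2|=\log|\eta|+\frac12\log(1-n)$, we find
$$2\log|\eta_2(x,k)|\le|w|^2-n(x,k)+C\int_0^x\Big(n+\frac{|z|\sqrt n}{|k|}\Big)dx'.$$
The right side is integrable in $k_1$. Apply \eqref{poisson} in $\Pi$, and use \eqref{etaasy} and the Cauchy-Schwarz inequality. The result is
$$N(x)+\pi\int_0^x|z|^2dx'\le\epsilon(t)+C\int_0^x\big(N+|z|N^{1/2}\big)dx'.$$
Young's inequality and Gronwall's lemma give $\int_0^L|z|^2dx\le Ce^{CL}\epsilon(t)$, with $C$ independent of $t$. Since $\beta(t)\to\beta_*$ and $g(t)\to0$, the theorem follows.
\end{proof}

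\section{The range $-6\alpha^2<\omega<\alpha^2$}

The next theorem shows that the threshold in Section 3 cannot be moved. For rapidly converging boundary values it is due to \cite{BKS}. We follow their idea that a branch point must not obstruct the global relation. In order to dispense with rates, we express this idea through a Lyapunov exponent.

\begin{theorem}\label{thm:sharp}
Let $\alpha>0$, $-6\alpha^2<\omega<\alpha^2$ and $Q(t)-\alpha e^{\ii\omega t}\to0$ as $t\to\infty$. There is no initial datum and no $c\in\C$ for which
$$\lim_{t\to\infty}\int_t^{t+1}|P(s)-ce^{\ii\omega s}|\,ds=0.$$
\end{theorem}

\begin{proof}
Suppose that the limit is zero, and write $c=c_1+\ii c_2$. For $k_2>0$, the nonzero vector $\tilde\psi=e^{-\ii\omega t\sigma_3/2}\psi$ solves
$$\tilde\psi_t=(V_c(k)+B(k,t))\tilde\psi,\qquad\int_t^{t+1}\|B\|\,ds\to0.$$
The matrix $V_c$ is independent of $t$. Its eigenvalues are $\pm\ii\mathcal P(k)^{1/2}$, where
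$$\mathcal P(k)=(2k^2-\alpha^2+\omega/2)^2+(2\alpha k-c_2)^2+c_1^2.$$
Let $\mathcal L=|\im\mathcal P^{1/2}|$. This function is continuous, vanishes on $\R$, and is harmonic where it is positive.

We use Perron's theorem in the form given in \cite[Chapter IV]{Cop}. For a linear system whose matrix is constant up to a continuous perturbation $B$ with $\int_t^{t+1}\|B\|\,ds\to0$, the exponent $\lim t^{-1}\log|y(t)|$ of each nonzero solution $y$ exists and is the real part of an eigenvalue. Thus
$$\lambda(k)=\lim_{t\to\infty}t^{-1}\log|\psi(k,t)|\in\{\mathcal L(k),-\mathcal L(k)\}.$$
The functions $t^{-1}\log|\psi|$ are subharmonic, and they are locally uniformly bounded for $t\ge1$. So $\lambda$ is at most its mean over any disc in the upper half-plane, at the centre of that disc. By Proposition \ref{prop:jost}(a), $\lambda\le-4k_1k_2$. In the open first quadrant, therefore, $\lambda=-\mathcal L<0$, and $\mathcal P$ has no zeros there.

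Since $\mathcal P\ge0$ on $\R$ and has no cubic term, its zeros can be written as $z_1,\bar z_1,z_2,\bar z_2$ with $\im z_j\ge0$ and $\re z_1=-\re z_2\ge0$. Suppose that $\re z_1=0$. Then $\mathcal P=4(k^2+|z_1|^2)(k^2+|z_2|^2)$, and comparing coefficients gives
$$\omega/2=|z_1|^2+|z_2|^2\ge2|z_1z_2|\ge|\alpha^2-\omega/2|.$$
This implies $\omega\ge\alpha^2$, which is excluded. Hence $z_1=\beta$ is real and positive. All three squares in $\mathcal P$ vanish at $k=\beta$, so that
$$c=2\ii\alpha\beta,\qquad\omega=2\alpha^2-4\beta^2,\qquad\mathcal P=4(k-\beta)^2\big((k+\beta)^2+\alpha^2\big).$$
The condition $\omega>-6\alpha^2$ means $\beta^2<2\alpha^2$.

We next show that $\mathcal O=\{k_2>0,\ \mathcal L>0\}$ is connected. Near the real axis, $\mathcal P$ has the holomorphic square root $2(k-\beta)((k+\beta)^2+\alpha^2)^{1/2}$, where the last factor is positive on $\R$. Its derivative
$$2(2k^2+2\beta k+\alpha^2)\big((k+\beta)^2+\alpha^2\big)^{-1/2}$$
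has no real zeros, because $\beta^2<2\alpha^2$. So $\mathcal O$ contains a connected one-sided neighbourhood of $\R$. Near infinity, $\mathcal P^{1/4}\sim\sqrt2k$ is a conformal coordinate. In this coordinate $\mathcal O$ consists of the ends of two quadrants, both of which meet that neighbourhood. By the maximum principle, $\mathcal O$ has no bounded component. Hence it is connected.

On $\mathcal O$ the function $\lambda-\mathcal L\le0$ satisfies the sub-mean inequality. If it vanished at one point, it would vanish almost everywhere in $\mathcal O$. This is false in the first quadrant. So $\lambda=-\mathcal L$ in the whole upper half-plane. But then $\lambda$ vanishes at $-\beta+\ii\alpha$ and has negative mean over small discs about this point, a contradiction.
\end{proof}

\section{Conclusions}

For $\omega<\alpha^2$ we have a dichotomy. If $\omega\le-6\alpha^2$, the Neumann value of every solution approaches the same single exponential. If $\omega>-6\alpha^2$, no solution has such a Neumann value. For $\omega>\alpha^2$ there cannot be a common limit. Indeed, the two solitons $\sqrt\omega\,e^{\ii\omega t}\operatorname{sech}(\sqrt\omega\,(x\pm x_0))$, with $\cosh(\sqrt\omega\,x_0)=\sqrt\omega/\alpha$, have the same Dirichlet value and opposite nonzero Neumann values. Apart from the single value $\omega=\alpha^2$, which we do not treat, the condition $\omega\le-6\alpha^2$ is thus necessary and sufficient for the Dirichlet datum alone to select a single exponential Neumann value.

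We have not obtained a rate of convergence beyond square integrability. The Riemann-Hilbert analysis of \cite{BIK} along rays $x/t={\rm const}>0$ requires faster decay, so it does not follow from our theorems. For $-6\alpha^2<\omega<\alpha^2$ and $Q=\alpha e^{\ii\omega t}$, Corollary \ref{cor:bdd} shows that $|P|^2$ has bounded time averages, but the actual behaviour of $P$ remains to be described.

\appendix
\section{On the Jost solution}

We prove Proposition \ref{prop:jost}. Let
$$\mathcal Kh(x)=-\int_x^\infty e^{2\ii k(y-x)}h(y)\,dy.$$
Then
$$\|\mathcal Kh\|_{L^2}\le\frac{\|h\|_{L^2}}{2k_2},\qquad\|\mathcal Kh\|_{L^\infty}\le\frac{\|h\|_{L^2}}{2\sqrt{k_2}},\qquad\|\mathcal Kh\|_{L^\infty}\le\|h\|_{L^1}.$$
For $h\in H^1$ we also have $(\mathcal Kh)'=\mathcal Kh'$ and $2\ii k\,\mathcal Kh=h-\mathcal Kh'$.

Problem \eqref{xeq} is equivalent to
$$b=\mathcal K(qa),\qquad a=1+\int_x^\infty\bar q\,\mathcal K(qa)\,dy.$$
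The second relation is a Volterra equation. Its kernel is dominated by a function of the integration variable whose $L^1$ norm is at most $\|q\|_{L^2}^2/(2k_2)$. So it has a unique bounded solution, which is holomorphic in $k$ and depends smoothly on $q\in L^2$. In particular $a$ and $b$ are $C^1$ in $t$, and $a_t,b_t\to0$ as $x\to\infty$. Part (a) follows from $\partial_x(|a|^2+|b|^2)=4k_2|b|^2$ and uniqueness for \eqref{xeq}.

For (b), let $\Phi=e^{\ii kx+2\ii k^2t}(b,a)^\top$. Define $V(x,t)$ with $q,q_x$ in place of $Q,P$. Equation \eqref{nls} is the zero-curvature condition for the Lax pair. Hence $e^{-\ii kx-2\ii k^2t}(\Phi_t-V\Phi)$ solves the differential equations in \eqref{xeq}. It tends to zero as $x\to\infty$, so it vanishes by uniqueness for the Volterra equation.

For (c), let $k_2\ge1$. By (a) and \eqref{xeq}, $qa$ is bounded in $H^1$, uniformly in $k$. So $b=O(|k|^{-1})$ and $b_x=\mathcal K(qa)'=O(1)$ in $L^2\cap L^\infty$. It follows that $a=1+O(|k|^{-1})$ and that $qa$ is bounded in $H^2$. Two integrations by parts give
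$$b=\frac{qa}{2\ii k}+\frac{q_xa-|q|^2b}{4k^2}-\frac{\mathcal K(qa)''}{4k^2}.$$
This proves the expansion of $b/a$, with a remainder whose $L^2$ norm is $O(|k|^{-2}k_2^{-1})$. The last formula in (c) follows from $\log a|_{x=0}=\int_0^\infty\bar q\,(b/a)\,dx$.

For (d), use the $L^1$ bound for $\mathcal K$, which is valid for $k_2\ge0$. The Volterra equation is then uniquely solvable up to the real axis. The same argument shows that $qa$ is bounded in $W^{3,1}$. A third integration by parts gives the error $O(|k|^{-3})$.

\end{document}
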